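\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}

\begin{document}

\title[Containments and maximal arcs]{Symbolic powers of plane points and maximal arcs in positive characteristic}
\author{Claude}
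\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbourne and Huneke conjectured that $I^{(2r)}\subseteq \mm^rI^r$ for every fat point ideal $I$ in the projective plane. The known proof for reduced points in characteristic zero uses a vanishing theorem that is false in positive characteristic. We replace that theorem by an inequality obtained from Frobenius powers of the Hilbert--Burch matrix. In every positive characteristic, we prove the conjecture for $r\le 3$, and we prove it for all $r$ for squarefree forms and for schemes without reduced points. In general we obtain $I^{(2r)}\subseteq \mm^{\lfloor 2r/3\rfloor+1}I^r$, which falls short of the conjecture when $r \ge 4$. The same inequality settles the problem of the least degree of a curve through a maximal arc: a curve containing a maximal arc of degree $n<Q$ in $\PP^2(\FF_Q)$ has degree at least $2n-1$. This bound is sharp, and was previously known for $Q$ large compared with $n$.
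\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

By the theorems of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HoHu}, a fat point ideal $I$ in $\PP^N$ satisfies $I^{(Nr)}\subseteq I^r$ for all $r\ge 1$. Harbourne and Huneke \cite[Conjecture 2.1]{HaHu} predicted that $I^{(Nr)}$ even lies in $\mm^{(N-1)r}I^r$, where $\mm$ is the homogeneous maximal ideal. In the plane, their conjecture reads
\begin{equation}\label{eq.HH}
I^{(2r)}\subseteq \mm^rI^r \quad\text{for all } r\ge 1.
\end{equation}
For the radical ideal $I$ of a finite subset of $\PP^2$, they also asked \cite[Question 4.2.3]{HaHu} whether
\begin{equation}\label{eq.HHs}
I^{((s+1)r)}\subseteq \mm^r\big(I^{(s)}\big)^r \quad\text{for all } r,s\ge 1.
\end{equation}

The conjecture is known for general points (see \cite{HaHu} for the plane, and \cite{Ma} and its references for higher dimensions). The inequalities of Chudnovsky and Demailly, which these containments imply for initial degrees, are now known for arbitrary points (cf. \cite{HS,PS}). Recently, Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} proved \eqref{eq.HHs} in characteristic zero for all homogeneous radical ideals of big height two, and asked whether their theorem holds in positive characteristic. Their proof bounds the generating degrees of a multiplier ideal by Nadel vanishing. This vanishing fails on $\PP^2$ in every positive characteristic; see Example \ref{ex.KV}.

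In this paper, we give a substitute for the vanishing theorem and apply it to two problems. Let $\kk$ be an algebraically closed field of characteristic $p>0$, and let $S=\kk[x_0,x_1,x_2]$. Given a nonempty finite set $Z\subseteq\PP^2$ and positive integers $m_P$, put
$$I=\bigcap_{P\in Z}I_P^{m_P}\quad\text{and}\quad I^+=\bigcap_{P\in Z}I_P^{m_P+1},$$
where $I_P$ is the ideal of $P$. We call $I$ a \emph{fat point ideal}; its symbolic powers are $I^{(r)}=\bigcap_P I_P^{rm_P}$. Both \eqref{eq.HH} and \eqref{eq.HHs} would follow from the containment $(I^+)^{(r)}\subseteq\mm^rI^r$ for all fat point ideals. Our first result proves this containment except possibly in certain degrees, and bounds the loss in those degrees.

\medskip

\noindent\textbf{Theorem \ref{thm.main} and Corollary \ref{cor.main}.} Let $I$ be a fat point ideal in $S$, and let $F\in(I^+)^{(r)}$ be a form of degree $er+a$, where $0\le a<r$. If $a\le 2r/3$, or if $F$ is squarefree, then $F\in\mm^rI^r$. Moreover,
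$$I^{(2r)}\subseteq (I^+)^{(r)}\subseteq \mm^{\lfloor 2r/3\rfloor+1}I^r\quad\text{for all } r\ge1.$$
In particular, \eqref{eq.HH} and \eqref{eq.HHs} hold for $r\le 3$. If $m_P\ge2$ for all $P$, then \eqref{eq.HH} holds for all $r$.

\medskip

Nothing is assumed here about $p$, or about the number or position of the points. We do not prove \eqref{eq.HH} in full. For $r\ge4$, the case of a form with a repeated factor and with $a>2r/3$ remains open; see Question \ref{q.rest}.

Our second problem comes from finite geometry, and we solve it completely. A \emph{maximal arc of degree $n$} in $\PP^2(\FF_Q)$ is a nonempty set of points that meets each $\FF_Q$-line in $0$ or $n$ points. The arcs of Denniston \cite{De} consist of $n-1$ conics and one further point, so they lie on curves of degree $2n-1$. Aguglia, Giuzzi and Korchm\'aros \cite{AGK} studied whether a maximal arc can lie on a curve of smaller degree, and showed that it cannot when $Q$ is sufficiently large compared with $n$. To our knowledge, the question was open without such a hypothesis. We remove it.

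\medskip

\noindent\textbf{Theorem \ref{thm.arcs}.} Let $\mathcal K\subseteq\PP^2(\FF_Q)$ be a maximal arc of degree $n$, where $1<n<Q$. Then every plane curve containing $\mathcal K$ has degree at least $2n-1$.

\medskip

Both theorems rest on one construction. A form $f$ in a Frobenius power $I^{[q]}$ gives a syzygy of $I^{[q]}$ modulo $f$. Expressing this syzygy through the Hilbert--Burch matrix produces rational sections on the curve $f=0$, and syzygies of $I$ of high degree produce sections of negative degree. If $f$ is singular enough at $Z$, then these sections become regular after blowing up, so they must be nilpotent. This forces a numerical inequality on a factor of $f$, which we compare with B\'ezout's theorem.

Three ingredients are taken from earlier work. The passage from a nilpotent section to an inequality of intersection numbers is Ramanujam's argument \cite{Ra}. The passage from Frobenius powers to ordinary powers is that of \cite{HoHu}. The plan of removing the largest $r$-th power from $F$ and then bounding generating degrees follows \cite{BHM}.

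Section \ref{sec.HB} contains the construction and the resulting inequality. Section \ref{sec.cont} combines it with an estimate for polar curves to prove the containments. Section \ref{sec.arcs} derives a vanishing theorem and applies it to maximal arcs.

Throughout, $q$ denotes a power of $p$, possibly $q=1$. The local ring of $P\in\PP^2$ is $(\OO_P,\nn_P)$. We view forms as elements of $\OO_P$ by dehomogenizing, and write $\mult_P$ for the $\nn_P$-adic order. For a matrix $A$, the matrix of $q$-th powers of its entries is $A^{[q]}$. The ideal generated by the forms of degree less than $e$ in $I$ is denoted by $I_{<e}$. For local intersection numbers $i_P(\cdot,\cdot)$ of plane curves, see \cite[Section 3.3]{Fu}.

\section{Frobenius powers and the Hilbert--Burch matrix}\label{sec.HB}

In this section, we establish the inequality on which the rest of the paper depends; see Theorem \ref{thm.key}. We start with an example showing why a substitute for vanishing is needed. The surfaces behind it were studied by Cascini and Tanaka \cite{CT}.

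\begin{example}\label{ex.KV}
Let $Q>1$ be a power of $p$. A monomial of degree $2Q-2$ in three variables has an exponent smaller than $Q-1$, so its sum over $\FF_Q^3$ is zero. Its value is unchanged when a vector is multiplied by an element of $\FF_Q^*$. Therefore, using coordinates in $\FF_Q$,
\begin{equation}\label{eq.sum}
\sum_{P\in\PP^2(\FF_Q)}\Phi(P)=0\quad\text{for all }\Phi\in S_{2Q-2}.
\end{equation}
Thus $H^1(\II_Z(2Q-2))\ne0$ for $Z=\PP^2(\FF_Q)$. Now let $D$ be $\frac{2}{Q+1}$ times the sum of all $\FF_Q$-lines. Blowing up $Z$ gives a log resolution of $D$, and shows that its multiplier ideal is $\II_Z$. Since $\deg D=2Q+\frac{2}{Q+1}<(2Q-2)+3$, Nadel vanishing would predict that this cohomology group is zero.
\end{example}

We need two standard local facts, whose short proofs we include.

\begin{lemma}\label{lem.pigeon}
For all $m\ge1$, we have $\nn_P^{(m+1)q-1}\subseteq(\nn_P^m)^{[q]}$. Consequently, $(I^+)^{(q)}\subseteq I^{[q]}$ for every fat point ideal $I$.
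\end{lemma}

\begin{proof}
If $i+j\ge(m+1)q-1$, then $\lfloor i/q\rfloor+\lfloor j/q\rfloor\ge (i+j-2q+2)/q>m-1$. This gives the first assertion. The second follows because Frobenius is flat on $S$, so that $I^{[q]}$ and $I$ have the same associated primes.
\end{proof}

\begin{lemma}\label{lem.conductor}
Let $f\in\OO_P$ have order $\nu\ge1$. Choose generators $u,v$ of $\nn_P$ such that $u$ does not divide the leading form of $f$. Set $R=\OO_P/(f)$ and $R'=R[v/u]\subseteq R[1/u]$. If $h\in R[1/u]$ and $\nn_P^{\nu-1}h\subseteq R$, then $h\in R'$.
\end{lemma}

\begin{proof}
Completion changes neither $R[1/u]/R$ nor its submodule $R'/R$, so we may replace $\OO_P$ by $\kk[[u,v]]$. By Weierstrass preparation, we may take $f=v^\nu+a_1(u)v^{\nu-1}+\dots+a_\nu(u)$, where $u^i$ divides $a_i(u)$. Then $y=v/u$ satisfies a monic equation of degree $\nu$ over $\kk[[u]]$, and
$$R'=\bigoplus_{i=0}^{\nu-1}\kk[[u]]\,y^i,\qquad R=\bigoplus_{i=0}^{\nu-1}u^i\,\kk[[u]]\,y^i,\qquad u^{\nu-1}R'\subseteq\nn_P^{\nu-1}R.$$

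Suppose that $h=u^{-l}h_0$, with $l\ge1$ and $h_0\in R'\setminus uR'$. Then $u^{\nu-2}h_0R'=u^{l-1}h\,u^{\nu-1}R'\subseteq R$. Hence, in every element of $h_0R'$, the coefficient of $y^{\nu-1}$ is divisible by $u$. Let $t$ be the largest index for which the coefficient of $y^t$ in $h_0$ is a unit. The coefficient of $y^{\nu-1}$ in $h_0y^{\nu-1-t}$ is then a unit, a contradiction.
\end{proof}

We now describe the construction. Let $I$ be a fat point ideal, with minimal graded free resolution
\begin{equation}\label{eq.res}
0\longrightarrow\bigoplus_{j=1}^{\ell}S(-d_j)\xrightarrow{\ A\ }\bigoplus_{k=0}^{\ell}S(-e_k)\xrightarrow{\ g\ } I\longrightarrow0,
\end{equation}
where $g=(g_0,\dots,g_\ell)$ is the row of minimal generators. Let $f\in(I^+)^{(q)}$ be a nonzero form. By Lemma \ref{lem.pigeon}, there is a column $c$ of forms such that
$$f=g^{[q]}c=\sum_k c_kg_k^q,\qquad \deg c_k=\deg f-qe_k.$$

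Let $T$ be obtained from $S/(f)$ by inverting all homogeneous nonzerodivisors. Since $I$ has height two, it contains a form coprime to $f$. Inverting this form turns $I$ into the unit ideal and makes \eqref{eq.res} split exact. Hence the maps $A^{[q]}$ and $g^{[q]}$ give an exact sequence $0\to T^\ell\to T^{\ell+1}\to T\to0$. As $g^{[q]}c=0$ in $T$, there is a unique column $h\in T^\ell$ with
\begin{equation}\label{eq.h}
c=A^{[q]}h.
\end{equation}
Its entry $h_j$ is homogeneous of degree $\deg f-qd_j$.

Write $f=\prod_i w_i^{n_i}$, up to a scalar, with pairwise nonassociate irreducible forms $w_i$. Fix a nonempty set $J\subseteq\{1,\dots,\ell\}$. Let $b_i$ be the largest integer in $[0,n_i]$ such that every $h_j$, $j\in J$, is divisible by $w_i^{b_i}$ in $S_{(w_i)}/(w_i^{n_i})$. Define the factor
$$\beta_J=\prod_i w_i^{b_i}$$
of $f$. The following is the main result of this section.

\begin{theorem}\label{thm.key}
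In the above setting, let $\beta=\beta_J$, and let $\sigma$ be an integer with $qd_j-\deg f\ge\sigma$ for all $j\in J$. Then there is a nonempty subset $Z_0\subseteq Z$ such that:
\begin{enumerate}
\item $f/\beta\in\nn_P^{[q]}$ for every $P\in Z_0$;
\item for every irreducible factor $w_i$ of $f/\beta$,
$$(\sigma+\deg\beta)\deg w_i\le\sum_{P\in Z_0}\mult_P(\beta)\,\mult_P(w_i).$$
\end{enumerate}
\end{theorem}

\begin{proof}
For $P\in\PP^2$, let $\Omega_P$ be the module of rows $\OO_P^\ell$ modulo the row space of $A$. Thus $\Omega_P=\Ext^2_{\OO_P}(\OO_P/I\OO_P,\OO_P)$. This module has finite length and is annihilated by $I$. Let $\epsilon_j$ be the $j$-th standard row, and put
$$Z_0=\{P \mid \epsilon_j\ne0\text{ in }\Omega_P\text{ for some }j\in J\}\subseteq Z.$$
Since \eqref{eq.res} is minimal, $\epsilon_j$ is nonzero in $\Ext^2_S(S/I,S)$. The latter module is Cohen--Macaulay of dimension one, so $\epsilon_j$ is not killed by a power of $\mm$. Hence $Z_0\ne\varnothing$.

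We shall repeatedly use the following consequence of \eqref{eq.h}. If $t\in\OO_P$ and $\lambda$ is a row over $\OO_P$, then
\begin{equation}\label{eq.lambda}
\lambda A=t\epsilon_j\quad\Longrightarrow\quad t^qh_j=\lambda^{[q]}c
\end{equation}
in the total quotient ring of $\OO_P/(f)$.

(1) Let $P\in Z_0$, and choose $j\in J$ with $\epsilon_j\neq0$ in $\Omega_P$. Choose $t\in\OO_P$ such that $t\epsilon_j$ is a nonzero socle element of $\Omega_P$. Writing $\nn_P=(u,v)$, we find rows $\lambda_u,\lambda_v$ with
$$\lambda_uA=ut\epsilon_j\quad\text{and}\quad\lambda_vA=vt\epsilon_j.$$
Then $(v\lambda_u-u\lambda_v)A=0$. Since $\Ext^1_{\OO_P}(\OO_P/I\OO_P,\OO_P)=0$, there is $\gamma\in\OO_P$ with
\begin{equation}\label{eq.gamma}
v\lambda_u-u\lambda_v=\gamma g.
\end{equation}
We claim that $\gamma$ is a unit. Otherwise $\gamma=v\gamma_1-u\gamma_2$, and so $v(\lambda_u-\gamma_1g)=u(\lambda_v-\gamma_2g)$. Therefore $\lambda_u-\gamma_1g=u\lambda$ for some row $\lambda$. Multiplying by $A$ gives $\lambda A=t\epsilon_j$, contrary to the choice of $t$.

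Raising the entries of \eqref{eq.gamma} to the $q$-th power and multiplying by $c$, we get
$$\gamma^qf=v^q\big(\lambda_u^{[q]}c\big)-u^q\big(\lambda_v^{[q]}c\big)\quad\text{in }\OO_P.$$
By \eqref{eq.lambda}, the two elements in parentheses are equal to $(ut)^qh_j$ and $(vt)^qh_j$ modulo $f$. So both are divisible by $w_i^{b_i}$ after localizing at any $w_i$ that vanishes at $P$. As $\OO_P$ is factorial, both are divisible by $\beta$. This proves (1).

(2) Let $X\to\PP^2$ be the blowup of $Z_0$, and let $H$ be the pullback of a line. Let $C_i$ be the strict transform of the curve $w_i=0$, and put $C=\sum n_iC_i$ and $B=\sum b_iC_i$. Set $\delta_j=\deg f-qd_j$. We claim that
$$h_j\in H^0\big(C,\OO_C(\delta_jH)\big)\quad\text{for all }j\in J.$$

At a point $P\notin Z_0$, the section $h_j$ is regular by \eqref{eq.lambda} with $t=1$. Let $P\in Z_0$, and let $\nu=\mult_P f\ge(m_P+1)q$. Choose $u,v,R,R'$ as in Lemma \ref{lem.conductor}; then $R[1/u]$ is the total quotient ring of $R$. Since $I$ annihilates $\Omega_P$, we have $(\nn_P^{m_P})^{[q]}h_j\subseteq R$ by \eqref{eq.lambda}. Lemma \ref{lem.pigeon} gives $\nn_P^{\nu-1}h_j\subseteq R$, and Lemma \ref{lem.conductor} gives $h_j\in R'$. By the choice of $u$, all points of $C$ over $P$ lie in the chart $\operatorname{Spec}\OO_P[v/u]$. On this chart, the ring of $C$ is $\OO_P[v/u]/(f/u^\nu)=R'$. The claim follows.

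For $j\in J$, the restriction of $h_j$ to $B$ is zero at the generic points of $B$. It is therefore zero, because $B$ has no embedded points. By the exact sequence
$$0\longrightarrow\OO_{C-B}(-B)\longrightarrow\OO_C\longrightarrow\OO_B\longrightarrow0,$$
we may regard $h_j$ as a section of $\OO_{C-B}(\delta_jH-B)$. Suppose that $b_i<n_i$. By the maximality of $b_i$, one of these sections has nonzero restriction to the integral curve $C_i$. For that $j$,
$$0\le(\delta_jH-B)\cdot C_i\le-(\sigma+\deg\beta)\deg w_i+\sum_{P\in Z_0}\mult_P(\beta)\,\mult_P(w_i).$$
This proves (2).
\end{proof}

Theorem \ref{thm.key} is most useful when $\beta$ has small degree. This is the case whenever $f$ involves a generator of $I$ of the largest possible degree.

\begin{corollary}\label{cor.top}
Let $f\in(I^+)^{(q)}$ be a form of degree $eq+a$, where $0\le a<q$. Then $f\in(I_{<e+1})^{[q]}$. If $f\notin(I_{<e})^{[q]}$, then the conclusions of Theorem \ref{thm.key} hold with $\sigma=q-a$ for a factor $\beta$ of $f$ with $\deg\beta\le a$.
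\end{corollary}

\begin{proof}
For degree reasons, $c_k=0$ whenever $e_k>e$. This is the first assertion. If $f\notin(I_{<e})^{[q]}$, then $c_k\ne0$ for some $k$ with $e_k=e$. We have $\deg c_k=a<\deg f$, so $c_k$ is nonzero in $T$.

Let $J=\{j\mid d_j\ge e+1\}$. By minimality of \eqref{eq.res}, $A_{kj}=0$ for $j\notin J$. Thus the $k$-th row of \eqref{eq.h} reads $c_k=\sum_{j\in J}A_{kj}^qh_j$. It follows that $J\ne\varnothing$ and that $\beta_J$ divides $c_k$. Finally, $qd_j-\deg f\ge q-a$ for all $j\in J$.
\end{proof}

For reduced points, the next statement is a case of the results on perfect ideals of height two in \cite{EM}.

\begin{corollary}\label{cor.r1}
Every form of degree $e$ in $I^+$ belongs to $I_{<e}$. In particular, $I^+\subseteq\mm I$.
\end{corollary}

\begin{proof}
Otherwise, Corollary \ref{cor.top} applies with $q=1$ and $a=0$. Then $\beta$ is a constant, and Theorem \ref{thm.key}(2) says that the irreducible factors of the form have degree at most $0$.
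\end{proof}

\section{Containments via polar curves}\label{sec.cont}

This section is concerned with the Harbourne--Huneke containment. Its main results are Theorem \ref{thm.main} and Corollary \ref{cor.main}. We first show that the remainder $a$ in Corollary \ref{cor.top} must be large. The point is that Theorem \ref{thm.key}(1) excludes nodes from $Z_0$, while all other singularities meet a polar curve with high multiplicity.

\begin{proposition}\label{prop.polar}
Let $f=\prod_iw_i^{n_i}\in(I^+)^{(q)}$ have degree $eq+a$, where $0\le a<q$, and assume that $n_i<q$ for all $i$. Let $\kappa\ge3$ be an integer such that either $\kappa=3$, or $(\kappa-1)n_i<q$ for all $i$. Put $s_0=\sum_i\deg w_i$. If $f\notin(I_{<e})^{[q]}$, then
$$\frac aq\ge\Big(1-\frac1\kappa\Big)\Big(1+\frac1{s_0}\Big).$$
\end{proposition}

\begin{proof}
Take $\beta$ and $Z_0$ from Corollary \ref{cor.top}, and put $b=\deg\beta\le a$. Let $w$ be the product of the distinct irreducible factors of $f/\beta$. Set $s=\deg w\le s_0$ and $k_P=\mult_Pw$.

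We first show that each $P\in Z_0$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $k_P\ge\kappa$;
\item[(ii)] $\kappa=3$, $k_P=2$, and the tangent cone of $w$ at $P$ is a double line.
\end{enumerate}
Indeed, $f/\beta\in\nn_P^{[q]}$, so $k_P\max_in_i\ge q$. This gives (i) when $\kappa>3$. Suppose that $\kappa=3$ and neither condition holds. Then $k_P\le1$, or $w$ has a node at $P$. In suitable formal coordinates, $f/\beta$ is a unit times $u^iv^j$ with $i,j<q$. Such an element does not lie in $(u^q,v^q)$, a contradiction. Note also that $s\ge\kappa$, because $Z_0\ne\varnothing$ and a reduced conic has no point as in (ii).

Let $w'$ be a general linear combination of the partial derivatives of $w$. Since $\kk$ is perfect, each $w_i$ has a nonzero partial derivative. As $w$ is squarefree, it follows that $w'$ is a form of degree $s-1$ coprime to $w$. We claim that
\begin{equation}\label{eq.local}
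i_P(w_i,w')\ge\Big(1-\frac1\kappa\Big)k_P\mult_P(w_i)\quad\text{whenever } P\in Z_0\text{ and }w_i\mid w.
\end{equation}
In case (i), this follows from $\mult_Pw'\ge k_P-1$. In case (ii), we may assume that $\mu=\mult_Pw_i$ is $1$ or $2$. Choose coordinates with $P=(1:0:0)$ and $w\equiv x_0^{s-2}x_2^2$ modulo $(x_1,x_2)^3$. Then $w'\in(x_2)+(x_1,x_2)^2$. So either $w'$ has multiplicity at least two at $P$, or it shares the tangent line $x_2=0$ with $w_i$. In both cases $i_P(w_i,w')\ge\mu+1\ge\frac43\mu$, which is \eqref{eq.local}.

By \eqref{eq.local} and B\'ezout's theorem, every $w_i$ that divides $w$ satisfies
\begin{equation}\label{eq.bezout}
\sum_{P\in Z_0}k_P\mult_P(w_i)\le\frac{\kappa(s-1)}{\kappa-1}\deg w_i.
\end{equation}
If $w_i$ does not divide $w$, then the left side is at most $s\deg w_i$. Since $s\ge\kappa$, the inequality \eqref{eq.bezout} holds in this case too. Now sum Theorem \ref{thm.key}(2) over the irreducible factors of $w$, and apply \eqref{eq.bezout} to the irreducible factors of $\beta$. This gives
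$$(q-a+b)s\le\sum_{P\in Z_0}k_P\mult_P(\beta)\le\frac{\kappa(s-1)}{\kappa-1}\,b.$$
Hence $(q-a)s\le b\,\frac{s-\kappa}{\kappa-1}\le a\,\frac{s-\kappa}{\kappa-1}$. Rearranging, we obtain
$$\frac aq\ge\frac{\kappa-1}{\kappa}\cdot\frac{s}{s-1}\ge\Big(1-\frac1\kappa\Big)\Big(1+\frac1{s_0}\Big). \qedhere$$
\end{proof}

The number $s_0$ does not change when $f$ is replaced by a power. This allows us to let $q$ tend to infinity.

\begin{theorem}\label{thm.main}
Let $I$ be a fat point ideal in $S$, and let $F\in(I^+)^{(r)}$ be a nonzero form of degree $er+a$, where $0\le a<r$. Write $F=W^rG$, where every irreducible factor of $G$ has multiplicity less than $r$.
\begin{enumerate}
\item We have $F\in(I_{<e+1})^r$, and so $F\in\mm^aI^r$.
\item If $a\le 2r/3$, or if $G$ is squarefree, then $F\in(I_{<e})^r$, and so $F\in\mm^{r+a}I^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part, the second assertion follows from the first by comparing degrees. Set
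$$e'=e-\deg W,\qquad m'_P=\max\{m_P-\mult_PW,\,0\},\qquad L=\bigcap_{P\in Z}I_P^{m'_P}.$$
Then $WL\subseteq I$ and $\deg G=e'r+a$. In particular, $e'\ge0$.

Suppose that $e'=0$. Then $\mult_PG<r$ for all $P$, which forces $\mult_PW>m_P$ for all $P\in Z$. Thus $W$ is a form of degree $e$ in $I^+$. By Corollary \ref{cor.r1}, $W\in I_{<e}$, and both parts follow. If $e'\ge1$ and $L=S$, then again $W\in I_{<e}$.

We may therefore assume that $L$ is a fat point ideal. At a point with $m'_P\ge1$, we have $\mult_PG\ge r(m'_P+1)$. Hence
$$f_q=G^{\lceil q/r\rceil}\in(L^+)^{(q)}.$$
Write $\deg f_q=e'q+a_q$. Then $a_q\ge0$, and $a_q/q\to a/r$ as $q\to\infty$. From now on, take $q$ so large that $a_q<q$ and $(r-1)\lceil q/r\rceil<q$. The second inequality implies that every irreducible factor of $f_q$ has multiplicity less than $q$.

Put $\fa=L_{<e'+1}$ for part (1), and $\fa=L_{<e'}$ for part (2). We claim that $f_q\in\fa^{[q]}$ for $q\gg0$. For (1), this is Corollary \ref{cor.top}. For (2), take $\kappa=3$ if $a\le2r/3$. If $a>2r/3$, then $r\ge4$ and $G$ is squarefree, and we take $\kappa=r$. In both cases, $\kappa$ satisfies the hypothesis of Proposition \ref{prop.polar} for $f_q$, and $a/r\le1-1/\kappa$. Thus
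$$\frac{a_q}{q}<\Big(1-\frac1\kappa\Big)\Big(1+\frac1{\deg G}\Big)\quad\text{for }q\gg0.$$
Since $s_0\le\deg G$, the claim follows from Proposition \ref{prop.polar}.

As $f_q^r$ divides $G^{q+r}$, the claim gives $G^{q+r}\in(\fa^r)^{[q]}$. By flatness of Frobenius,
$$G^r\in(\fa^r)^{[q]}:G^q=(\fa^r:G)^{[q]}\quad\text{for }q\gg0.$$
If $G\notin\fa^r$, then the right side lies in $\mm^{[q]}$, which is impossible for $q>r\deg G$. Hence $G\in\fa^r$ and $F\in(W\fa)^r$. Finally, $W\fa$ is contained in $I_{<e+1}$ in part (1), and in $I_{<e}$ in part (2).
\end{proof}

\begin{corollary}\label{cor.main}
Let $I$ be a fat point ideal in $S$.
\begin{enumerate}
\item For all $r\ge1$, we have $I^{(2r)}\subseteq(I^+)^{(r)}\subseteq\mm^{\lfloor2r/3\rfloor+1}I^r$.
\item If $I$ is radical, then $I^{((s+1)r)}\subseteq\mm^{\lfloor2r/3\rfloor+1}(I^{(s)})^r$ for all $r,s\ge1$.
\item The containments \eqref{eq.HH} and \eqref{eq.HHs} hold for $r\le3$.
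\item If $m_P\ge2$ for all $P\in Z$, then \eqref{eq.HH} holds for all $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first inclusion in (1) holds because $2m_P\ge m_P+1$. For the second, use Theorem \ref{thm.main}(2) when $a\le2r/3$, and Theorem \ref{thm.main}(1) when $a\ge\lfloor2r/3\rfloor+1$. Part (2) is (1) applied to $I^{(s)}$. Part (3) follows because $\lfloor2r/3\rfloor+1=r$ for $r\le3$. In (4) we have $2m_P\ge m_P+2$, so (1) and Corollary \ref{cor.r1} give
$$I^{(2r)}\subseteq\big((I^+)^+\big)^{(r)}\subseteq(I^+)^r\subseteq(\mm I)^r.\qedhere$$
\end{proof}

For a discrete valuation $v$ that is nonnegative on $S$, let $\widehat v(I)=\lim_{m\to\infty}v(I^{(m)})/m$. When $I$ is radical and $v(I)>0$, it was shown in \cite[Theorem 1.4]{BHM} that $2\widehat v(I)>v(I)$. For valuations centered at $\mm$, we obtain a gap that does not depend on $I$.

\begin{corollary}\label{cor.val}
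For every fat point ideal $I$ in $S$ and every such valuation $v$,
$$2\,\widehat v(I)\ge v(I)+\tfrac23\,v(\mm).$$
\end{corollary}

\begin{proof}
Apply $v$ to Corollary \ref{cor.main}(1), divide by $r$, and let $r\to\infty$.
\end{proof}

The degree bound in Theorem \ref{thm.main}(2) cannot be improved, as the next example shows.

\begin{example}
Let $Q>1$ be a power of $p$, fix $P_0\in\PP^2(\FF_Q)$, and let $I$ be the ideal of the remaining $\FF_Q$-points. Each of them lies on $Q$ of the $Q^2$ rational lines that miss $P_0$. Let $F$ be the square of the product of these lines. Then $F\in I^{(2Q)}$ and $F(P_0)\ne0$. Theorem \ref{thm.main}, with $r=Q$, $e=2Q$ and $a=0$, gives $F\in(I_{<2Q})^Q$. On the other hand, \eqref{eq.sum} shows that every element of $I_{<2Q-1}$ vanishes at $P_0$. Hence $F\notin(I_{<2Q-1})^Q$, and $F\notin\mm^{Q+1}I^Q$.
\end{example}

The constant $2/3$ is the ratio $(k_P-1)/k_P$ at an ordinary triple point. Our method gives nothing better for curves with many such points. A positive answer to the following question would prove \eqref{eq.HH} and \eqref{eq.HHs} for all $r$.

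\begin{question}\label{q.rest}
Does the conclusion of Theorem \ref{thm.main}(2) hold when $2r/3<a<r$ and $G$ is not squarefree?
\end{question}

\section{A vanishing theorem and maximal arcs}\label{sec.arcs}

In this section, we apply Theorem \ref{thm.key} for a single value of $q$. We first obtain a case in which the bound predicted by Nadel vanishing is correct in characteristic $p$. For $q=2$, it is the classical statement that the nodes of a reduced curve of degree $s$ impose independent conditions on forms of degree $s-2$.

\begin{theorem}\label{thm.vanishing}
Let $q>1$ be a power of $p$, and let $w\in S$ be a squarefree form of degree $s$. Let $Z$ be a set of points at which $w$ has multiplicity exactly $q$ and has at least two distinct tangent lines. Then
$$H^1(\PP^2,\II_Z(t))=0\quad\text{for every integer } t>\frac{2s}{q}-3.$$
\end{theorem}

\begin{proof}
The set $Z$ is finite, and we may assume that it is nonempty. Let $I$ be its radical ideal. Then $f=w^2$ belongs to $(I^+)^{(q)}$.

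By \eqref{eq.res}, the group $H^1(\II_Z(t))$ embeds in $\bigoplus_jH^2(\OO_{\PP^2}(t-d_j))$. If it is nonzero, then $d_j\ge t+3$ for some $j$, and so $\sigma=qd_j-2s>0$. Apply Theorem \ref{thm.key} with $J=\{j\}$.

Suppose that an irreducible factor $w_i$ of $w$ does not divide $\beta$. Then Theorem \ref{thm.key}(2) and B\'ezout's theorem give $(\sigma+\deg\beta)\deg w_i\le\deg\beta\deg w_i$, which is false. Hence $w$ divides $\beta$, and $f/\beta$ divides $w$. By Theorem \ref{thm.key}(1), it follows that $w\in\nn_P^{[q]}$ for some $P\in Z$. Since $w$ has order $q$ at $P$, its leading form is a linear combination of $u^q$ and $v^q$. This is the $q$-th power of a linear form, contrary to the hypothesis on tangent lines.
\end{proof}

We can now prove the degree bound for maximal arcs. The curves in the statement may be reducible or nonreduced, and may be defined over any extension of $\FF_Q$.

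\begin{theorem}\label{thm.arcs}
Let $\mathcal K\subseteq\PP^2(\FF_Q)$ be a maximal arc of degree $n$, where $1<n<Q$. Then every nonzero form vanishing on $\mathcal K$ has degree at least $2n-1$.
\end{theorem}

\begin{proof}
Counting along the lines through a point of $\mathcal K$ gives $|\mathcal K|=n(Q+1)-Q$. In particular, $Z=\PP^2(\FF_Q)\setminus\mathcal K$ is nonempty. Call an $\FF_Q$-line \emph{external} if it misses $\mathcal K$. A point of $Z$ lies on $|\mathcal K|/n$ lines that meet $\mathcal K$, and hence on exactly $q=Q/n$ external lines. Thus $n$ divides $Q$, and $q>1$ is a power of $p$. The total number of external lines is
$$s=Q^2+Q+1-\frac{(Q+1)|\mathcal K|}{n}=q(Q+1-n).$$
Apply Theorem \ref{thm.vanishing} to the product of the external lines. Since $2s/q-3=2Q-2n-1$, the set $Z$ imposes independent conditions on forms of degree $2Q-2n$.

Suppose that a nonzero form $\Phi$ of degree at most $2n-2$ vanishes on $\mathcal K$. After multiplying by a power of a variable, we may assume that $\deg\Phi=2n-2$. As $n\le Q/2$, this degree is less than $Q$, so $\Phi$ does not vanish on all of $\FF_Q^3$. Therefore $\Phi(P)\ne0$ for some $P\in Z$. However, \eqref{eq.sum} gives
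$$\sum_{P\in Z}\Phi(P)\Psi(P)=0\quad\text{for all }\Psi\in S_{2Q-2n}.$$
This is a nontrivial linear relation among the conditions imposed by $Z$ in degree $2Q-2n$, a contradiction.
\end{proof}

\begin{example}
Theorem \ref{thm.arcs} is sharp for every pair $(Q,n)$ for which a maximal arc with $1<n<Q$ exists. By the theorem of Ball, Blokhuis and Mazzocca \cite{BBM}, $Q$ is then even, and we have seen that $n$ divides $Q$. Choose an irreducible binary quadratic form $\varphi$ over $\FF_Q$ and an additive subgroup $\Lambda\subseteq\FF_Q$ of order $n$. Denniston \cite{De} showed that
$$\mathcal K=\{(1:x:y)\in\PP^2(\FF_Q)\mid\varphi(x,y)\in\Lambda\}$$
is a maximal arc of degree $n$. The form $x_1\prod_{\lambda\in\Lambda\setminus\{0\}}\big(\varphi(x_1,x_2)-\lambda x_0^2\big)$ vanishes on $\mathcal K$ and has degree $2n-1$.
\end{example}

The curves that attain the bound were studied in \cite{AGK} for large $Q$. Our argument does not address them, and we close with the corresponding question.

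\begin{question}
For arbitrary $Q$, which maximal arcs of degree $n$ lie on a curve of degree $2n-1$?
\end{question}

\end{document}
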